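\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf EXACT DISPLACEMENT STATISTICS ACROSS THE\\[1mm]
BOSE CONDENSATION TRANSITION OF A\\[1mm]
DISORDERED EXCLUSION MODEL}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{8mm}

\noindent{\bf Abstract:}
The totally asymmetric exclusion model on a ring of $N$ sites is considered with a different hopping rate for each particle. All cumulants of the displacement per unit time, and its large deviation function, are obtained exactly for any size and any rates. The diffusion constant is proved to equal a ratio of moments of the associated Bose gas, up to universal constant factors, and all possible scaling limits of the cumulants are classified. For random rates with density vanishing as $(p-1)^\gamma$ at the slowest rate $p=1$, the diffusion constant tends to 1 in the condensed phase. In the high density phase it decays as $N^{-1/2}$, with an amplitude that diverges at the transition if $\gamma\le2$. At the critical density it is not self-averaging, and its limit law is found for every $\gamma>0$. A first order dynamical transition is shown to occur throughout the high density phase.
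\\[5mm]
{\bf Key words:} exclusion process, quenched disorder, Bose condensation, Bethe ansatz, large deviations\\[1mm]
{\bf PACS numbers:} 05.40.-a, 05.60.-k, 05.70.Ln

\newpage
\noindent{\bf Introduction:}
A driven system carries a current, whose fluctuations are not determined by the stationary weights alone. Exact results for these fluctuations are scarce, particularly in the presence of disorder. A basic disordered model is the asymmetric exclusion process with a quenched hopping rate attached to each particle. Evans \cite{Evans} solved its steady state on a ring and identified it with an ideal Bose gas, the holes being the bosons and the velocity the fugacity (see also \cite{KF,BFL}). Below a critical density $\rho_c$ the holes condense ahead of the slowest particle. If the density of rates vanishes with power $\gamma$ at its lower edge, the velocity falls above $\rho_c$ with exponent $\max(1,1/\gamma)$.

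Later work has treated parallel updating \cite{Evans97}, the infinite line \cite{SK,GKS} and random directions of bias \cite{JSI,MPW}. On the ring, the diffusion constant \cite{DEM} and the large deviation function \cite{DL} are known for identical particles, and the large deviation function is known for a single defect particle \cite{DE}. For general rates the Bethe ansatz has produced determinantal transition probabilities \cite{RS,PP} and related algebraic structures \cite{GK}. To our knowledge the long time fluctuations on the ring have not been obtained for general rates, even at the level of the diffusion constant. In queueing theory, where the model is a closed cycle of exponential servers, that constant has been treated by approximation \cite{DH}.

In the language of traffic, we ask how predictable a long journey on a single lane is. In light traffic every car trails the slowest one and inherits its randomness. In heavy traffic the randomness is averaged over many drivers and should be small. At the threshold the outcome may depend on which particular slow drivers are on the road.

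Here these statements are made exact. We extend the solution of \cite{Evans} from the velocity to the whole generating function of the displacement, equations (\ref{series})--(\ref{branch2}). We then prove an estimate (\ref{bound}) of the diffusion constant that is uniform over all rings and all rates, and classify the scaling limits (\ref{limit}). The scaling function of Derrida and Lebowitz \cite{DL} is one member of an infinite dimensional family. For random rates this gives new critical exponents (\ref{exponents}) and the laws (\ref{crit1}), (\ref{crit2}) at the transition.

\medskip
\noindent{\bf Model Definition and Construction of the Generating Function:}
The ring has $N$ sites, $M$ particles and $K=N-M\ge1$ holes, and $\rho=M/N$. Particle $\mu$ advances one site at rate $p_\mu>0$ whenever its headway $n_\mu$, the number of holes directly ahead of it, is nonzero. For now the rates are arbitrary. Let $Y_t$ be the distance covered by particle 1; that of any other particle differs from it by at most $K$. We study
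$$
\lambda(s)=\lim_{t\to\infty}t^{-1}\ln\langle e^{sY_t}\rangle .
$$
The headways form a finite irreducible Markov chain, and $\lambda(s)$ is the Perron--Frobenius eigenvalue of its generator with the hops of particle 1 weighted by $e^s$. Hence $\lambda$ is real analytic, its derivatives at 0 are the cumulants of $Y_t$ per unit time, and its Legendre transform is the large deviation function of $Y_t/t$. The velocity is $v=\lambda'(0)$ and the diffusion constant is $\Delta=\lambda''(0)$.

The stationary weights are $\prod_\mu p_\mu^{-n_\mu}$ \cite{Evans}. Let $Z_n$ be their sum over configurations with $n$ holes, and define
$$
\Phi(w)=w^{-K}\prod_{\mu=1}^M(1-w/p_\mu)^{-1}=\sum_{n\ge0}Z_nw^{n-K}.
$$
On $(0,p_{\min})$ the function $\ln\Phi$ is strictly convex in $\ln w$ and diverges at both ends. Its minimum is at the fugacity $z$, which we use to define
\begin{equation}
m_\mu=\frac{z}{p_\mu-z},\quad \sum_\mu m_\mu=K,\quad
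\sigma^2=\sum_\mu m_\mu(1+m_\mu),\quad \kappa=\sum_\mu m_\mu^2(1+m_\mu).
\label{static}
\end{equation}
Thus $m_\mu$ is a grand canonical mean headway, and $\sigma^2$ is the grand canonical variance of the number of holes.

On the circle $|w|=z$ one has $|\Phi(w)|<\Phi(z)$ except at $w=z$. By Rouch\'e's theorem, for $|B|<B_c=1/\Phi(z)$ the equation
\begin{equation}
w^K\prod_\mu(1-w/p_\mu)=B
\label{bethe}
\end{equation}
has $K$ roots $w_i$ inside this circle and $M$ roots $u_j$ outside it.

Let $x_\mu+\mu$ be the unwrapped position of particle $\mu$, so that $x_1\le\dots\le x_M\le x_1+K$. Adapting the wave function of \cite{RS} to the ring, we set
$$
F(x)=\det\Big[(u_j/p_\mu)^{x_\mu}\prod_{\nu<\mu}(u_j-p_\nu)\Big]_{j,\mu=1}^M\Big/\prod_{i<j}(u_j-u_i).
$$
The term $p_\mu[F(\dots,x_\mu+1,\dots)-F(x)]$ of the generator is obtained by multiplying each entry $(j,\mu)$ of column $\mu$ by $u_j-p_\mu$. If particle $\mu<M$ is blocked, the new column is proportional to column $\mu+1$. If particle $M$ is blocked, it is proportional to column 1, by (\ref{bethe}). Blocked hops therefore contribute zero and may be included. Summing over $\mu$ shows that $F$ is an eigenfunction. Its eigenvalue $\lambda$, and the factor $e^s$ that it gains when all $x_\mu$ increase by one, are
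\begin{equation}
\lambda=\sum_j(u_j-p_j),\qquad e^s=\prod_j u_j/p_j .
\label{eigen}
\end{equation}
So $e^{-sx_1}F$ depends only on the headways and is an eigenvector of the weighted generator.

For $x_1=0$, $F$ is a symmetric polynomial in the $u_j$. At $B=0$ we may take $u_j=p_j$. The matrix is then triangular and $F=1$, first for distinct rates and then for all rates by continuity. For small real $B$ the eigenvector is therefore positive, which proves that (\ref{eigen}) is the Perron--Frobenius eigenvalue.

To eliminate the roots, factorise
$$
1-B\Phi(w)=e^s\prod_j\frac{1-w/u_j}{1-w/p_j}\prod_i(1-w_i/w).
$$
In the Laurent expansion of its logarithm on $|w|=z$, the coefficient of $w^0$ is $s$. The coefficient of $w^{-1}$ is $-\sum_iw_i$, which equals $\lambda$ because the roots of (\ref{bethe}) sum to $\sum_\mu p_\mu$. Hence
\begin{equation}
s=-\sum_{k\ge1}a_k\frac{B^k}{k},\quad \lambda=-\sum_{k\ge1}b_k\frac{B^k}{k},\qquad
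a_k=\oint\frac{\Phi^k\,dw}{2\pi i\,w},\quad b_k=\oint\frac{\Phi^k\,dw}{2\pi i}.
\label{series}
\end{equation}
Here $a_k$ and $b_k$ are the partition functions of $kK$ and $kK-1$ bosons when every level is repeated $k$ times. For equal rates these are the series of \cite{DL}. First order in $B$ returns the result $v=Z_{K-1}/Z_K$ of \cite{Evans}, and second order gives
\begin{equation}
\Delta=\frac{b_1a_2-a_1b_2}{a_1^3}
=\frac{1}{Z_K^2}\Big[v\sum_{n=0}^{2K}Z_nZ_{2K-n}-\sum_{n=0}^{2K-1}Z_nZ_{2K-1-n}\Big].
\label{Delta}
\end{equation}
As a check, $K=1$ yields the renewal theory value $\sum p_\mu^{-2}/(\sum p_\mu^{-1})^3$.

We next continue (\ref{series}) to all real $s$. For $w=re^{i\theta}$ with $0<\theta<\pi$, the angle $\psi_\mu=-\arg(1-w/p_\mu)$ increases with $r$, with positive derivative, from 0 to $\pi-\theta$. The phase $\sum_\mu\psi_\mu-K\theta$ of $\Phi$ therefore vanishes at exactly one $r$ if $\theta<\pi\rho$, and at none otherwise. These points form a curve $\Gamma$ running from $z$ to infinity. On it $\Phi$ is positive and $\Phi'\ne0$ away from $z$, so $\Phi$ decreases from $\Phi(z)$ to 0.

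Since $\Phi=O(w^{-N})$ with $N\ge2$, the contours in (\ref{series}) can be opened onto $\Gamma$ and its mirror image. Writing $h={\rm Im}\,w/\theta$ along $\Gamma$, the two series sum to
\begin{equation}
s_0(B)=\frac1\pi\int_\Gamma\ln(1-B\Phi)\,d\theta,\qquad
\lambda_0(B)=\frac1\pi\int_\Gamma\ln(1-B\Phi)\,d(\theta h).
\label{branch1}
\end{equation}
Both are analytic for $B<B_c$, so $\lambda(s_0(B))=\lambda_0(B)$ on this whole range. This covers all $s>s_0(B_c)$.

For $0<B<B_c$, equation (\ref{bethe}) has two roots $u_-<z<u_+$ in $(0,p_{\min})$. They merge as $B\to B_c$, while all other roots stay off the circle $|w|=z$. If this real root is used as the parameter, (\ref{eigen}) is analytic as it passes through $z$, after which $u_-$ has replaced $u_+$. As in the homogeneous case \cite{DL}, the remaining values of $s$ thus lie on a second branch,
\begin{equation}
s=s_0(B)+\ln(u_-/u_+),\qquad \lambda=\lambda_0(B)+u_--u_+,\qquad 0<B\le B_c ,
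\label{branch2}
\end{equation}
on which $s\to-\infty$ as $B\to0$. This completes the solution.

\medskip
\noindent{\bf A Uniform Estimate and the Scaling Limits:}
We now show that there are constants $0<c<C<\infty$ such that, for every $N$, every $M$ and every set of rates,
\begin{equation}
c\,\frac{z\kappa}{\sigma^3}\le\Delta\le C\,\frac{z\kappa}{\sigma^3}.
\label{bound}
\end{equation}
In this section $c$, $C$ and the constants in $O(\cdot)$ are all universal.

Put $\alpha_\mu=m_\mu/\sigma$ and $f_\mu=m_\mu(1+m_\mu)/\sigma^2$. Then $\sum f_\mu=1$ and $\kappa/\sigma^3=\sum f_\mu\alpha_\mu\le1$. Since $\sigma^2\ge K\ge1$, we have $\alpha_\mu^2\le f_\mu\le\alpha_\mu^2+\alpha_\mu$. With $\omega=w/z-1$, the ratio $\chi=\Phi(w)/\Phi(z)$ equals $\prod_\mu[(1+\omega)^{m_\mu}(1-m_\mu\omega)]^{-1}$, and
\begin{equation}
\frac{d\ln\chi}{d\ln w}=\sum_\mu\frac{m_\mu(1+m_\mu)\,\omega}{1-m_\mu\omega}=\sigma^2\omega+\kappa\omega^2R,
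\qquad R=\frac1\kappa\sum_\mu\frac{m_\mu^2(1+m_\mu)}{1-m_\mu\omega}.
\label{dlog}
\end{equation}

For upper bounds we evaluate (\ref{series}) on the closed contour $w=ze^{|\theta|/2+i\theta}$, $|\theta|\le\pi$, which meets the positive axis only at $z$. For $\theta\ge0$, $m>0$ and $D=m(e^{\theta/2}-1)$,
$$
|1-m\omega|^2=(1-D)^2+2m(1+m)e^{\theta/2}(1-\cos\theta).
$$
The last term is at least $(4/\pi^2)m(1+m)\theta^2e^{\theta/2}$. This exceeds $D^2$, because $\sinh(\theta/4)\le\theta/\pi$. Hence $|1-m\omega|^2\ge1/2$ and $|R|\le\sqrt2$. Also
$$
e^{m\theta/2}(1-D)=1-m(1+m)\int_0^{\theta/2}e^{my}(e^y-1)\,dy\ \ge\ 1-\tfrac18m(1+m)\theta^2e^{(m+1)\theta/2}.
$$
Using $a^2\ge2a-1$ and $4/\pi^2-1/4>1/7$, and setting $\tau=\sigma\theta$, we obtain
$$
|\chi|^{-2}\ge\prod_\mu\big(1+\tfrac17f_\mu\tau^2e^{\alpha_\mu|\tau|}\big).
$$
If every $f_\mu\le1/6$, the fourth elementary symmetric function of the $f_\mu$ is at least $\frac1{24}\cdot\frac56\cdot\frac46\cdot\frac36$, so the product exceeds $c\tau^8$. Otherwise some $f_\mu>1/6$, which forces $\alpha_\mu>1/7$, and that factor alone grows exponentially. In both cases
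\begin{equation}
|\chi|\le\min\{(1+\tau^2/7)^{-1/2},\,C\tau^{-4}\}.
\label{dom}
\end{equation}

In the variable $\zeta=\sigma\ln(w/z)=|\tau|/2+i\tau$, define
\begin{equation}
A_k=\int\chi^k\frac{d\zeta}{2\pi i},\qquad
Q_k=\frac{\sigma^3}{\kappa}\int\sigma\omega\,\chi^k\frac{d\zeta}{2\pi i}
=-\int(\sigma\omega)^2R\,\chi^k\frac{d\zeta}{2\pi i}.
\label{AQ}
\end{equation}
The two forms of $Q_k$ agree by (\ref{dlog}) and $\oint d(\chi^k)=0$. Since $|\sigma\omega|\le C|\tau|$, (\ref{dom}) gives $|A_k|+|Q_k|\le Ck^{-1/2}$. With $X=B\Phi(z)$, equations (\ref{series}) and (\ref{Delta}) become, exactly,
\begin{equation}
\sigma s=-\sum_kA_k\frac{X^k}{k},\quad
\frac{\sigma^5}{z\kappa}(\lambda-zs)=-\sum_kQ_k\frac{X^k}{k},\quad
\Delta=\frac{z\kappa}{\sigma^3}\,\frac{Q_1A_2-A_1Q_2}{A_1^3}.
\label{scaled}
\end{equation}
It remains to bound $A_1$ and $Q_1A_2-A_1Q_2$ from below, and for this we return to $\Gamma$.

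First, $h$ increases along $\Gamma$. Write $\psi_\mu=\tilde m_\mu\theta$, so that $\sum\tilde m_\mu=K$. The triangle with vertices $0,w,p_\mu$ gives
$$
p_\mu/h=\theta\cot\theta+\theta\cot(\tilde m_\mu\theta).
$$
The right side decreases in both $\theta$ and $\tilde m_\mu$. Between any two values of $\theta$ at least one $\tilde m_\mu$ does not decrease, so $h$ must increase.

Now integrate $a_k=\pi^{-1}\int_\Gamma\Phi^kd\theta$ and $b_k=\pi^{-1}\int_\Gamma\Phi^kd(\theta h)$ by parts. With $d\Omega=\theta|d\chi|$, and primes denoting a second point of $\Gamma$, this gives
\begin{equation}
A_1=\frac\sigma\pi\int d\Omega,\qquad
Q_1A_2-A_1Q_2=\frac{\sigma^6}{\pi^2z\kappa}\iint(h'-h)(\chi-\chi')\,d\Omega\,d\Omega' .
\label{positive}
\end{equation}
The last integrand is nonnegative, so it is enough to examine the start of $\Gamma$. For $\sigma|\omega|\le1/2$, integration of (\ref{dlog}) gives
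$$
\ln\chi=\sigma^2[\omega-\ln(1+\omega)]+\tfrac13\kappa\omega^3[1+O(\sigma\omega)]=\tfrac12\zeta^2+O(\zeta^3).
$$
On $\Gamma$ the imaginary part vanishes. For small $\tau=\sigma\theta$, the second expression then gives $\zeta=i\tau+O(\tau^2)$. Inserting this in the first, with ${\rm Im}\,\omega=\theta h/z$, we find
$$
\chi=1-\tfrac12\tau^2+O(\tau^3),\qquad h-z=\frac{z\kappa}{3\sigma^4}\,\tau^2[1+O(\tau)].
$$
Keep only $\delta\le\tau\le2\delta$ and $3\delta\le\tau'\le4\delta$ in (\ref{positive}), with $\delta$ a small universal constant. Each interval has $\Omega$-measure at least $c/\sigma$, and there $\chi-\chi'\ge c$ and $h'-h\ge cz\kappa/\sigma^4$. Both quantities in (\ref{positive}) are thus at least $c$, which proves (\ref{bound}). We also obtain $|v-z|\le Cz/\sigma$, which controls the use of the grand canonical ensemble in \cite{Evans}.

Consider now any sequence of rings with $K\to\infty$, so that $\sigma\to\infty$. As $\lambda$ is symmetric in the rates, we may order $\alpha_1\ge\alpha_2\ge\dots$, and then $\alpha_\mu\le\mu^{-1/2}$. Along a subsequence every $\alpha_\mu$ converges. We use the same symbols for the limits and put $\beta=1-\sum\alpha_\mu^2\ge0$.

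By (\ref{dlog}), $d\ln\chi/d\zeta=\sum_\mu f_\mu\sigma\omega/(1-\alpha_\mu\sigma\omega)$. At fixed $\zeta$ we have $\sigma\omega\to\zeta$ and $f_\mu\to\alpha_\mu^2$, and the denominators with $\mu>L$ are within a multiple of $L^{-1/2}$ of 1. Therefore
$$
\chi\to\varphi(\zeta)=e^{\beta\zeta^2/2}\prod_\mu\frac{e^{-\alpha_\mu\zeta}}{1-\alpha_\mu\zeta},
\qquad \frac{\kappa}{\sigma^3}\to\sum_\mu\alpha_\mu^3 .
$$
(Such products are the Laplace transforms of P\'olya frequency functions \cite{Sch}.) If $\alpha=0$, then also $R\to1$. Dominated convergence, using (\ref{dom}), now gives on the wedge $\zeta=|\tau|/2+i\tau$
\begin{equation}
A_k\to\int\varphi^k\frac{d\zeta}{2\pi i},\qquad
Q_k\to\begin{cases}
\big(\sum\alpha_\mu^3\big)^{-1}\int\zeta\varphi^k\,d\zeta/2\pi i,&\alpha\ne0,\\[1mm]
-\int\zeta^2\varphi^k\,d\zeta/2\pi i,&\alpha=0 .
\end{cases}
\label{AQlim}
\end{equation}
The series in (\ref{scaled}) converge uniformly and $A_1\ge c$, so the first can be inverted in a fixed disc. We conclude that, for complex $y$ in a fixed neighbourhood of 0,
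\begin{equation}
\frac{\sigma^5}{z\kappa}\Big[\lambda\Big(\frac y\sigma\Big)-\frac{zy}{\sigma}\Big]\to G_\alpha(y),
\qquad
\lambda^{(n)}(0)=z\kappa\sigma^{n-5}\big[G_\alpha^{(n)}(0)+o(1)\big]\quad(n\ge2).
\label{limit}
\end{equation}
Here $G_\alpha$ is defined by $y=-\sum A_kX^k/k$ and $G_\alpha=-\sum Q_kX^k/k$, with the coefficients (\ref{AQlim}). No other limits are possible. Every $\alpha$ occurs, since the $m_\mu$ can be any positive numbers with integer sum.

Two members of the family are elementary. For $\alpha=0$ one has $A_k=kQ_k=(2\pi k)^{-1/2}$. This is the function of \cite{DL}, with $G_0''(0)=\sqrt\pi/2$. For $\alpha=(1,0,\dots)$, residues give $A_k=kQ_k=k^ke^{-k}/k!$. Lagrange inversion then gives $G_\alpha=y+y^2/2$, so that $\Delta/z\to1$.

\medskip
\noindent{\bf An illustrative example, one slow particle:}
Let $p_1=p<1$ and let all other rates be 1, so that $\rho_c=1-p$ \cite{Evans}. Below $\rho_c$, only $m_1$ grows with $N$, so $\alpha=(1,0,\dots)$ and $\Delta\to p$. Above $\rho_c$, all $m_\mu$ are bounded, so $\alpha=0$ and $\Delta\simeq\frac12\sqrt{\pi/M}\,(1-\rho)^{3/2}$. These values agree with \cite{DE} and \cite{DEM} respectively.

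We derive the crossover between them under conditions general enough to be reused below. Let particle 1 be strictly the slowest, and for $\mu\ge2$ put $m_\mu^*=p_1/(p_\mu-p_1)$. Suppose that
\begin{equation}
V=\sum_{\mu\ge2}m_\mu^*(1+m_\mu^*)\to\infty,\qquad \max_\mu m_\mu^*=o(\sqrt V),\qquad
\frac{K-\sum m_\mu^*}{\sqrt V}\to U .
\label{cond}
\end{equation}
By (\ref{static}), $m_\mu=m_\mu^*/[1+(1+m_\mu^*)/m_1]$, which increases with $m_1$. At $m_1=\eta\sqrt V$ the total $\sum_{\mu\ge1}m_\mu$ is $\sum m^*_\mu+\sqrt V[\eta-1/\eta+o(1)]$. Hence $m_1/\sqrt V$ tends to the positive root of $\eta-1/\eta=U$. It follows that $z/p_1\to1$, $\alpha_1^2=\eta^2/(1+\eta^2)$ and $\alpha_2=0$.

In the variable $\vartheta=\sqrt\beta(1/\alpha_1-\zeta)$, the function $\varphi$ is proportional to $e^{\vartheta^2/2+U\vartheta}/\vartheta$. The limit of $\Delta/z$ given by (\ref{scaled}) and (\ref{AQlim}) is unchanged by shifting or dilating $\zeta$, or by multiplying $\varphi$ by a constant. The integrals are therefore Gaussian, and with $\Psi$ the standard normal distribution function they give
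\begin{equation}
\frac{\Delta}{p_1}\to{\cal D}(U)=\frac{\Psi(\sqrt2U)}{\Psi(U)^2}
-\frac{\Psi'(U)\big[2U\Psi(\sqrt2U)+\sqrt2\,\Psi'(\sqrt2U)\big]}{\Psi(U)^3}.
\label{cross}
\end{equation}
For one slow particle, $U=\lim(\rho_c-\rho)\sqrt{N/[p(1-p)]}$. In particular, at the critical density $\Delta\to(2-4\sqrt2/\pi)\,p$.

\medskip
\noindent{\bf The Disordered Case:}
Following \cite{Evans}, let $p_1=1$ and let the other rates $p_\mu=1+\epsilon_\mu>1$ be independent with a common density ${\cal P}$. We assume only that ${\cal P}(p)\simeq g(p-1)^\gamma$ as $p\to1$, with $g,\gamma>0$. This includes the gamma law ${\cal P}\propto(p-1)^\gamma e^{1-p}$ used in \cite{Evans}. A bar denotes an average over ${\cal P}$, and
$$
J_n(z)=\overline{p\,(p-z)^{-n}},\qquad \rho_c=1/J_1(1).
$$

For $\rho<\rho_c$, the law of large numbers shows that $m_1\ge K-\sum1/\epsilon_\mu$ is of order $M$. The other particles contribute at most $(1+\max1/\epsilon_\mu)\sum1/\epsilon_\mu=o(M^2)$ to $\sigma^2$. Thus $\alpha=(1,0,\dots)$.

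For $\rho>\rho_c$, the fugacity tends to the root $z<1$ of $\rho J_1(z)=1$. Then $\sigma^2/M\to zJ_2$, $\kappa/M\to z^2J_3$ and $\alpha=0$. By (\ref{limit}), for almost every realisation of the rates,
\begin{align}
\mbox{for }\rho<\rho_c\qquad&\Delta\to1,\nonumber\\
\mbox{for }\rho>\rho_c\qquad&M^{(3-n)/2}\lambda^{(n)}(0)\to z^{(n+1)/2}J_3\,J_2^{(n-5)/2}\,G_0^{(n)}(0)\quad(n\ge2).
\label{phases}
\end{align}
In the high density phase, therefore, $\sqrt M\Delta\to{\cal A}=\frac12\sqrt\pi\,z^{3/2}J_3/J_2^{3/2}$.

As $z\to1$, $J_n$ diverges as $(1-z)^{\gamma+1-n}$ if $\gamma<n-1$, diverges logarithmically if $\gamma=n-1$, and stays finite otherwise. Since $J_1'=J_2$, we also have $\rho-\rho_c\simeq\rho_c^2\int_z^1J_2$. Just above $\rho_c$ it follows that
\begin{equation}
{\cal A}\propto\begin{cases}
(\rho-\rho_c)^{-(1+\gamma)/(2\gamma)}&\mbox{for }0<\gamma<1,\\
(\rho-\rho_c)^{-1}|\ln(\rho-\rho_c)|^{-1/2}&\mbox{for }\gamma=1,\\
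(\rho-\rho_c)^{-(2-\gamma)}&\mbox{for }1<\gamma<2,\\
|\ln(\rho-\rho_c)|&\mbox{for }\gamma=2,\\
\mbox{constant}&\mbox{for }\gamma>2 .
\end{cases}
\label{exponents}
\end{equation}
The fluctuations thus have a threshold at $\gamma=2$ that the velocity exponent does not see.

To examine the transition itself, take $K=M\,\overline{1/\epsilon}+x\ell+o(\ell)$, with $x$ fixed and $\ell$ the width of the critical window specified below. The value $x=0$ corresponds to $\rho=\rho_c$. The following limits hold in distribution over the rates.

For $\gamma>1$ let $\ell^2=MJ_2(1)$. Here $m_\mu^*=1/\epsilon_\mu$ has finite variance, so $V/\ell^2\to1$ and $\max m_\mu^*=o(\ell)$. By the central limit theorem, (\ref{cond}) holds with $U=x-\xi$, where $\xi$ is a centred Gaussian of variance ${\rm Var}(1/\epsilon)/J_2(1)$. For $\gamma=1$, $1/\epsilon$ is still in the Gaussian domain of attraction \cite{Feller}. The same statements then hold in probability, with $\ell^2=\frac12gM\ln M$ and $\xi$ of variance 1. By (\ref{cross}),
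\begin{equation}
\mbox{for }\gamma\ge1\qquad \Delta\to{\cal D}(x-\xi).
\label{crit1}
\end{equation}
For the gamma law of \cite{Evans}, the standard deviation of $\xi$ is $1/\gamma$. The function ${\cal D}$ is analytic and not constant, so the limit is random.

For $0<\gamma<1$ let $\ell=[gM/(1+\gamma)]^{1/(1+\gamma)}$. The numbers $\ell\epsilon_\mu$ converge to a Poisson process $E_1<E_2<\dots$ of intensity $(1+\gamma)E^\gamma$. At $m_1=\eta\ell$ we have $m_\mu/\ell=1/(\ell\epsilon_\mu+p_\mu/\eta)$.

Split the particles according to whether $\ell\epsilon_\mu\le L$ or $\ell\epsilon_\mu>L$, and split $M\,\overline{1/\epsilon}$ in the same way. Consider the contribution of the second group to $(\sum m_\mu-M\,\overline{1/\epsilon})/\ell$. Its mean and variance, and the mean contribution of this group to $\sigma^2/\ell^2$, are bounded by an $\eta$-dependent multiple of
$$
M\ell^{-2}\;\overline{p\,\epsilon^{-2}\,{\bf 1}_{\ell\epsilon>L}}\ \to\ \frac{1+\gamma}{1-\gamma}\,L^{\gamma-1}.
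$$
They are therefore negligible as $L\to\infty$. The first group converges to the Poisson points, so the condition $\sum m_\mu=K$ becomes
\begin{equation}
\eta+H(\eta)=x,\qquad
H(\eta)=\lim_{L\to\infty}\Big[\sum_{E_i\le L}\frac{\eta}{1+\eta E_i}-\frac{1+\gamma}{\gamma}L^\gamma\Big].
\label{eta}
\end{equation}
The limit exists by martingale convergence. Since $\sum E_i^{-2}<\infty$, it is continuous and increasing in $\eta$. Its mean is $-(1+\gamma)\pi\eta^{-\gamma}/\sin\pi\gamma$ and its variance is proportional to $\eta^{1-\gamma}$, so $H\to-\infty$ as $\eta\to0$. Hence (\ref{eta}) has a unique root $\eta$, and by monotonicity $m_1/\ell$ converges to it. Normalising by $\sigma$, we find that $\beta=0$ and
\begin{equation}
\mbox{for }0<\gamma<1\qquad \Delta\to G_\alpha''(0)\sum_\mu\alpha_\mu^3,\qquad
\alpha\propto\Big(1,\frac1{1+\eta E_1},\frac1{1+\eta E_2},\dots\Big),
\label{crit2}
\end{equation}
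with $\sum\alpha_\mu^2=1$.

This limit is also random. By (\ref{bound}) it is strictly positive and at most $C\alpha_1$. Given that $n$ of the $E_i$ lie in $(0,1)$, equation (\ref{eta}) gives $\eta\le1$ with probability tending to one as $n\to\infty$, and then $\alpha_1^2\le4/n$. So arbitrarily small values occur with positive probability. For every $\gamma$, (\ref{limit}) also gives the limit law of each $\lambda^{(n)}(0)/\ell^{\,n-2}$, $n\ge2$, in the critical window.

Finally we consider atypically slow motion, with $s<0$ fixed as $N\to\infty$. By (\ref{scaled}), $s_0$ and $\lambda_0$ are $O(1/\sigma)$ for $0<B\le B_c$. We are therefore on the branch (\ref{branch2}), with $u_-=u_+e^{s+o(1)}$ and $\lambda=u_+(e^s-1)+o(1)$. Almost surely, locally uniformly on $(0,1)$,
$$
N^{-1}\ln\Phi(w)\to S(w)=-(1-\rho)\ln w-\rho\,\overline{\ln(1-w/p)},\qquad wS'(w)=\rho J_1(w)-1 .
$$
By convexity, $\ln\Phi(u)-\ln\Phi(uu_-/u_+)$ increases with $u$, and it vanishes at $u=u_+<1$. Likewise $S(u)-S(ue^s)$ is strictly increasing, and it is negative for small $u$. So $u_+$ tends to the root $u(s)$ of $S(u)=S(ue^s)$ if there is one in $(0,1)$, and to 1 otherwise.

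For $\rho\le\rho_c$, $S$ is decreasing and there is no root. For $\rho>\rho_c$, define $s_c<0$ by $S(e^{s_c})=S(1)$; a root exists exactly when $s>s_c$. Thus
\begin{equation}
\lambda(s)\to\begin{cases}
u(s)\,(e^s-1)&\mbox{for }\rho>\rho_c\mbox{ and }s_c<s<0,\\
e^s-1&\mbox{for all other }\rho\mbox{ and }s<0 .
\end{cases}
\label{slow}
\end{equation}
Since $S'(e^{s_c})<0<S'(1)<\infty$, implicit differentiation gives $u'(s_c^+)<0$. The slope of the limiting $\lambda$ therefore jumps at $s_c$, which is a first order dynamical transition. Below $s_c$ the statistics are those of the slowest particle moving freely, even though the steady state has no condensate. Transitions of a similar kind have been found in homogeneous zero range processes \cite{CGP}.

\medskip
\noindent{\bf Discussion:}
We have shown that the Bose gas of \cite{Evans} governs every cumulant of the displacement, through copies of itself with repeated levels. The order of the particles plays no role, as was also observed for the current on the infinite line \cite{RS}. Since $\alpha_1^3\le\kappa/\sigma^3\le\alpha_1$, the estimate (\ref{bound}) gives a dynamical criterion valid for any rates. The ratio $\Delta/z$ stays away from zero exactly when one mean headway is comparable to the grand canonical fluctuation $\sigma$ of the number of holes.

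At the critical density the velocity tends to 1 for almost every sample, whereas the diffusion constant differs from sample to sample for all $\gamma>0$. The mechanism is the approach of poles to a saddle point. It is familiar from spiked random matrices \cite{BBP}, and related effects of extreme rates occur in disordered growth on the line \cite{GTW}. Here it acts in the opposite order of limits, with $t\to\infty$ taken first. For $\gamma<1$ infinitely many poles take part.

The relaxation time on the ring and the coarsening of platoons \cite{KF} are not determined by the present calculation. Backward hops are also excluded, because they spoil the cancellation of columns in $F$. The quantities (\ref{static}) remain meaningful in that case, and it would be interesting to know whether an estimate like (\ref{bound}) survives when the bias is strong.

\end{document}
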